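# A complete Lyapunov–Metzler inequality for data-driven stabilization of switched linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchi, Grammatico and Cortés gave a data-based Lyapunov–Metzler inequality that is sufficient for stabilizing an unknown switched linear system. We give a logarithmic version that contains theirs and is also necessary. It has a polynomial solution if and only if the plants compatible with the data share a control Lyapunov function of any shape. It certifies every decay rate below the best one attainable against time-varying compatible plants. Without continuous inputs, one polynomial per mode suffices. In fixed dimension, both the degree and the cost of finding a controller are polynomial in the inverse robustness margin. On a planar family, degree two suffices, while the earlier inequality is infeasible and any minimum of homogeneous polynomials needs exponentially many pieces.

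## 1. Known results and what is new

Consider
$$\dot x=A_\sigma x+B_\sigma u,\qquad x\in\mathbb R^n,\quad u\in\mathbb R^m,\quad \sigma\in\{1,\dots,N\}.$$
Both $\sigma$ and $u$ are controls, and the matrices are known only through noisy data.

The main theorem of Bianchi, Grammatico and Cortés [1, Theorem 1] concerns the Lyapunov–Metzler inequalities of Geromel and Colaneri [2]:
$$(A_i+B_iK_i)^\top P_i+P_i(A_i+B_iK_i)+\sum_{j\ne i}\pi_{ji}(P_j-P_i)+Q\preceq0, \tag{LM}$$
with $P_i,Q\succ0$ and $\pi_{ji}>0$. Under a Slater condition, it shows that (LM) holds for all compatible plants if and only if a data-based bilinear matrix inequality holds. The law $\sigma=\arg\min_i x^\top P_ix$, $u=K_\sigma x$ is then stabilizing, for a class of sliding solutions whose existence is assumed. This condition is only sufficient for stabilizability.

The strongest related results I know are the following.

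- The ellipsoidal description of the compatible plants, and S-lemmas without a Slater condition, are in [3, 4]. They do not remove the conservatism of (LM) itself.
- For a known model with $m=0$, Hu, Ma and Lin [5] give sufficient conditions with more quadratics than modes. Lu and Zhang [6] prove that stabilizability is equivalent to the existence of a control Lyapunov function that is a minimum of finitely many quadratics.
- For discrete-time systems with *uncontrolled* switching, [7] gives an exact model-based hierarchy and shows that controller memory is unnecessary. A recent data-driven design for uncontrolled switching is [8].
- Growth rates of discrete-time matrix games are approximated in [9] under a positivity assumption.

This paper proves three main results, which to my knowledge are new.

1. **An exact condition (Theorem 1).** We replace (LM) by a necessary and sufficient data-based inequality. It allows continuous inputs and unbounded sets of compatible plants. It needs no Slater condition and no assumption on sliding motions. The bound of one polynomial per mode for $m=0$ is new even for a known model.
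2. **Polynomial bounds (Theorem 2).** We bound the degree and give a design algorithm. Neither bound depends on the transient overshoot.
3. **An exponential separation (Theorem 3).** The improvement over [1] is strict. Also, the certificates of [6] admit no polynomial bound like that of Theorem 2.

## 2. The data

Let $S$ be the Euclidean unit sphere and $\mathbb B$ the closed unit ball. For $Z=[A\ B]$ write $Z(x,u)=Ax+Bu$.

We use the data model of [1]. For each mode we have matrices $X_i,U_i,\dot X_i$, and we put $D_i=\begin{bmatrix}X_i\\U_i\end{bmatrix}$. The set $\mathcal C_i$ consists of all $Z$ for which $W=\dot X_i-ZD_i$ satisfies
$$\Phi^i_{11}+\Phi^i_{12}W^\top+W\Phi_{12}^{i\top}-W\Psi_iW^\top\succeq0,\qquad \Psi_i=-\Phi^i_{22}\succ0.$$
It contains the true matrices. A *compatible plant* is an element of $\mathcal C=\prod_i\mathcal C_i$.

Our only further assumption is $\operatorname{rank}X_i=n$. It is shown in [1] to be necessary for (LM), and modes that violate it are discarded there too.

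Dropping the index $i$, define
$$Y=\dot X-\Phi_{12}\Psi^{-1},\qquad G=D\Psi D^\top,\qquad \hat Z=Y\Psi D^\top G^\dagger,\qquad F=(G^\dagger)^{1/2},$$
$$E=\big(\Phi_{11}+\Phi_{12}\Psi^{-1}\Phi_{12}^\top-(Y-\hat ZD)\Psi(Y-\hat ZD)^\top\big)^{1/2}.$$

**Lemma 1** (standard; see [3, 4]). If $z\in\operatorname{im}D_i$, then
$$\{Zz:Z\in\mathcal C_i\}=\hat Z_iz+|F_iz|\,E_i\mathbb B.$$
Otherwise the left side is $\mathbb R^n$.

*Proof.* We have $(Y-\hat ZD)\Psi D^\top=0$. Completing the square therefore turns the noise bound into $(Z-\hat Z)G(Z-\hat Z)^\top\preceq E^2$. The square root $E$ exists because $\mathcal C_i\neq\emptyset$.

If $z\in\operatorname{im}D=\operatorname{im}G$, then $z=G^{1/2}Fz$. Hence $p^\top(Z-\hat Z)z\le|Ep||Fz|$ for all $p$, which gives one inclusion. The matrices $\hat Z+E\Upsilon F$ with $\|\Upsilon\|\le1$ give the other. If $z\notin\operatorname{im}D$, add to $Z$ a matrix that vanishes on $\operatorname{im}D$ and takes an arbitrary value at $z$. ∎

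**The core.** By the rank assumption, $\{v:(x,v)\in\operatorname{im}D_i\}$ is a nonempty affine space for every $x$. Let $\Lambda_i(x,u)=(x,v)$, where $v$ is the point of that space nearest to $u$. Then $\Lambda_i$ is a linear projection onto $\operatorname{im}D_i$. Since $\Lambda_iD_i=D_i$,
$$\mathcal C_i^\circ:=\mathcal C_i\Lambda_i=\{Z\in\mathcal C_i:Z=Z\Lambda_i\}.$$
This set is convex, and it is compact by Lemma 1. Elements of $\prod_i\mathcal C_i^\circ$ are called *core plants*.

**Actions.** An *action* is a pair $a=(i,K)$ with $\operatorname{im}\begin{bmatrix}I\\K\end{bmatrix}\subseteq\operatorname{im}D_i$. Its set of closed-loop matrices
$$\mathcal M_a=\{A+BK:[A\ B]\in\mathcal C_i\}$$
is compact and convex. With $z=(x,Kx)$, Lemma 1 gives
$$H_a(x,p):=\max_{M\in\mathcal M_a}p^\top Mx=p^\top\hat Z_iz+|E_ip|\,|F_iz|. \tag{1}$$
Any mode $i$ and gain $K'$ *induce* an action through $\begin{bmatrix}I\\K\end{bmatrix}=\Lambda_i\begin{bmatrix}I\\K'\end{bmatrix}$. For this action, $\mathcal M_a=\mathcal C_i^\circ\begin{bmatrix}I\\K'\end{bmatrix}$. If $m=0$, the actions are just the $N$ modes.

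**Lemma 2.** For all $y,p\in\mathbb R^n$ and $\kappa\ge0$ there are a mode $i$, an input $|v|\le\kappa$ and a core plant $Z^*$ such that
$$p^\top Z(y,v)\le p^\top Z_j^*(y,u)\qquad\text{for all }Z\in\mathcal C_i^\circ,\ \text{all }j,\ \text{all }|u|\le\kappa .$$

*Proof.* By von Neumann's minimax theorem, $p^\top Z(y,u)$ has a saddle point $(v_j,Z_j^*)$ on $\kappa\mathbb B\times\mathcal C_j^\circ$, with $u$ minimizing. Choose $i$ with the smallest saddle value, and take $v=v_i$. ∎

## 3. Results

Take a finite list of actions and, for each action $a$, a function $q_a$ that is $C^1$ near $S$. For $s\in S$ put
$$p_a(s)=s+(I-ss^\top)\nabla q_a(s).$$
This is the gradient at $s$ of $\varphi_a(x)=\log|x|+q_a(x/|x|)$, a form familiar from Khasminskii's work on Lyapunov exponents.

The **logarithmic Lyapunov–Metzler inequality** asks for continuous multipliers $\pi_{ba}\ge0$ on $S$ such that
$$H_a(s,p_a(s))+\sum_{b\ne a}\pi_{ba}(s)\big(q_b(s)-q_a(s)\big)<-\lambda\qquad\text{for all }a\text{ and }s\in S. \tag{LLM}$$
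By (1), it involves only the data. A solution is *polynomial* if all $q_a$ and $\pi_{ba}$ are polynomials. The associated feedback is
$$a(x)=(i,K)\in\arg\min_a q_a(x/|x|),\qquad \sigma=i,\quad u=Kx. \tag{2}$$

A *control* is a measurable $\sigma$ together with a measurable, locally bounded $u$. We use three further notions.

- A **sampled solution** keeps the action $a(x(t_j))$ on $[t_j,t_{j+1})$, where $0=t_0<t_1<\dots\to\infty$. Sampled solutions always exist. Bounds on them pass to their limits, including the resulting sliding motions.
- A **shared control Lyapunov function** is a continuous, positive definite, proper $V$ with the following property. For each compact $\mathcal K\not\ni0$ there are $w,\kappa,t_*>0$ such that, for every constant compatible plant, every $x(0)\in\mathcal K$ and every $t\le t_*$, some control with $|u|\le\kappa$ gives $V(x(t))\le V(x(0))-wt$. The control may depend on the plant.
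- A **plant signal** is a piecewise constant, right-continuous map from time to $\mathcal C$. A **strategy** maps plant signals to controls, so that signals agreeing on $[0,t)$ give controls agreeing on $[0,t)$. It may thus use unlimited memory and know the current plant.

**Theorem 1.** The following are equivalent.

- **(a)** The compatible plants share a control Lyapunov function.
- **(b)** There are $T,\kappa>0$ and $\vartheta_0\in(0,1)$ such that, from each $x(0)\in S$, some strategy with $|u|\le\kappa$ achieves $|x(T)|\le\vartheta_0$ against all plant signals.
- **(c)** (LLM) has a polynomial solution with $\lambda>0$.
- **(d)** There are a static feedback with finitely many actions and constants $c,\lambda,h_0>0$ such that $|x(t)|\le ce^{-\lambda t}|x(0)|$ for all sampled solutions with gaps at most $h_0$ and all measurably time-varying compatible plants.

Moreover:

1. Every solution of (LLM) with $\lambda>0$ gives (d), with feedback (2) and the same $\lambda$.
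2. Every solution of (LM) common to all compatible plants gives a solution of (LLM) with $\lambda>0$ and the same feedback.
3. Under (b), statement (c) holds for every $0<\lambda<T^{-1}\log(1/\vartheta_0)$. If $m=0$, one polynomial $q_i$ per mode suffices.

If strategies with uniformly bounded inputs achieve $|x(t)|\le ce^{-\lambda't}$ from all of $S$, we may take $\vartheta_0=ce^{-\lambda'T}$ in part 3 and let $T\to\infty$. So the supremum of the rates certified by (LLM) equals the supremum of the rates attainable by such strategies.

For the quantitative result, fix $\kappa>0$. Let $L>0$ be an upper bound on $|Z(x,u)|$ for $Z\in\bigcup_i\mathcal C_i^\circ$, $|x|\le1$ and $|u|\le\kappa$. Lemma 1 gives such a bound from the data. For $0<\lambda,\varepsilon\le L$, consider this property:

> **(R)** For some $c<\infty$, from every initial state some strategy achieves $|u(t)|\le\kappa|x(t)|$ and $|x(t)|\le ce^{-\lambda t}|x(0)|$ against all signals in the enlarged sets $\{[A+\Delta\ \ B]:[A\ B]\in\mathcal C_i,\ \|\Delta\|\le\varepsilon\}$.

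Since (LLM) is strict, data satisfying the conditions of Theorem 1 satisfy (R) for some $\kappa,\lambda,\varepsilon$. Throughout, $C$ denotes an absolute constant whose value may change.

**Theorem 2.** Given $\hat Z_i,E_i,F_i,\Lambda_i$, an algorithm using at most $N(CL/\varepsilon)^{C(n+m)}$ elementary operations on real numbers does one of two things:

- it correctly reports that (R) fails; or
- it returns a static feedback and a sampling period that stabilize all measurably time-varying compatible plants at rate $\lambda$.

In the second case, and hence whenever (R) holds, (LLM) has a polynomial solution with rate $\lambda$ and
$$\deg q_a\le(CL/\varepsilon)^{16(n+1)}.$$
It uses at most $(CL/\varepsilon)^{4n}$ actions, and at most $N$ if $m=0$.

**Theorem 3.** Let $n=2$, $m=0$, $\gamma\ge1$ and $0\le\eta\le1/(40\gamma)$. Take $X_i=I$, the noise bound $WW^\top\preceq\eta^2I$, and $\dot X_i=\hat A_i$, where
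$$\hat A_1=\begin{bmatrix}\gamma&-1\\1&\gamma\end{bmatrix},\qquad \hat A_2=\begin{bmatrix}\gamma&1\\-1&\gamma\end{bmatrix},\qquad \hat A_3=\begin{bmatrix}-1&0\\0&1\end{bmatrix}.$$

1. (LLM) holds with $\lambda=1/4$ and three polynomials $q_i$ of degree two.
2. (LM) is infeasible, even with arbitrarily many quadratics per mode and with zero weights allowed.
3. Let $V=\min_{j\le k}f_j^{1/d_j}$, where the $f_j$ are positive definite homogeneous polynomials of arbitrary degrees $d_j$. If a positive power of $V$ is a shared control Lyapunov function, then $k\ge e^{\pi\gamma/16}/27$.

For $\eta>0$ these data satisfy the Slater condition of [1]. For $\eta\le1/(80\gamma)$ they satisfy (R) with $L/\varepsilon=O(\gamma^2)$. So no polynomial bound like that of Theorem 2 holds for minima of quadratics.

Part 3 also shows that replacing each quadratic in (LM) by a form of higher degree cannot give a necessary condition. This contrasts with stability under arbitrary switching, where one form always suffices, although its degree can be large [10].

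## 4. Sufficiency and the matrix form

**Lemma 3.** Fix the actions, the functions $q_a$ and $\lambda$. The following are equivalent.

- **(i)** $H_a(s,p_a(s))<-\lambda$ whenever $q_a(s)=\min_bq_b(s)$.
- **(ii)** (LLM) holds for some continuous multipliers.
- **(iii)** There are polynomials $\pi_{ba},\beta_a$, positive on $S$, such that for all $a=(i,K)$ and $s\in S$,
$$\begin{bmatrix}-2c_a-\beta_a|F_iz|^2&(E_ip_a)^\top\\E_ip_a&\beta_aI\end{bmatrix}\succ0. \tag{3}$$
Here $z=(s,Ks)$ and $c_a=\lambda+p_a^\top\hat Z_iz+\sum_{b\ne a}\pi_{ba}(q_b-q_a)$.

*Proof.* A Schur complement and the arithmetic–geometric mean inequality give (iii)⇒(ii). At a minimizing index the sum in (LLM) is nonnegative, so (ii)⇒(i).

Assume (i). On the compact set where $H_a(s,p_a(s))\ge-\lambda$, the function $\sum_b(q_a-q_b)_+^2$ is positive. Hence $\pi_{ba}=\alpha(q_a-q_b)_+$ satisfies (LLM) for large $\alpha$. Add a small positive constant to each multiplier. Then (3) holds with
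$$\beta_a=\sqrt{(|E_ip_a|^2+t)/(|F_iz|^2+t)}$$
for small $t>0$. Finally, approximate $\pi_{ba}$ and $\beta_a$ uniformly by polynomials. ∎

By Scherer and Hol [11], a symmetric polynomial matrix that is positive definite on $S$ is a matrix sum of squares modulo $1-|s|^2$. Thus (c) is a hierarchy of finite-dimensional matrix inequalities. For fixed gains and multipliers $\pi_{ba}$, each level is a semidefinite program in $q_a,\beta_a,\lambda$.

**Proof of Theorem 1, part 1.** By Lemma 3(i) and compactness, there is $\delta>0$ such that $H_a(s,p_a(s))\le-\lambda$ whenever $q_a(s)\le\min_bq_b(s)+\delta$. The direction $x/|x|$ moves at bounded speed. So an action that is minimizing at $t_j$ stays within $\delta$ of the minimum for a uniform time $h_0$. With $\varphi=\min_a\varphi_a$, we get for $t\in[t_j,t_{j+1}]$
$$\varphi(x(t))\le\varphi_a(x(t))\le\varphi(x(t_j))-\lambda(t-t_j). \tag{4}$$
Since $\varphi-\log|x|$ is bounded, (d) follows. ∎

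Thus (c)⇒(d). Inequality (4) also gives (c)⇒(a), with $V=e^\varphi$ and $V(0)=0$. A sampled feedback defines a strategy, so (d)⇒(b).

**Proof of Theorem 1, part 2.** Each $(i,K_i)$ is an action, since otherwise the second case of Lemma 1 contradicts (LM). Put $V_i=s^\top P_is$ and $q_i=\frac12\log V_i$, so that $p_i=P_is/V_i$. Evaluating (LM) at $s$ and dividing by $2V_i$ gives
$$H_i(s,p_i)+\tfrac12\sum_{j\ne i}\pi_{ji}(V_j/V_i-1)\le-\frac{s^\top Qs}{2V_i}.$$
Since $\log t\le t-1$, (LLM) holds for every $\lambda<\lambda_{\min}(Q)/(2\max_i\|P_i\|)$. The minimizing indices are unchanged. ∎

## 5. One polynomial per action

Call $\psi:\mathbb R^n\setminus\{0\}\to\mathbb R$ *log-homogeneous* if $\psi(cx)=\psi(x)+\log c$ for $c>0$. Let $\mathcal G_a(t)$ be the set of time-$t$ transition matrices of $\dot x=M(\cdot)x$, with $M(\cdot)\in\mathcal M_a$ measurable.

The next lemma turns a one-step decrease into a solution of (LLM) without adding actions. Smoothing one function per action, instead of their minimum, follows an idea of Barles and Jakobsen [12] for Bellman equations.

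**Lemma 4.** Take finitely many actions whose closed-loop matrices have norm at most $1$. Let $h,\eta\in(0,1]$, $\nu\ge0$ and $\ell\ge1$. Let $\psi$ be log-homogeneous, and on $S$ let it be $\ell$-Lipschitz with $|\psi|\le\ell$. Suppose that
$$\min_a\sup_{\Gamma\in\mathcal G_a(h)}\psi(\Gamma x)\le\psi(x)-\nu h\qquad(x\ne0). \tag{5}$$
Then (LLM) has a polynomial solution with these actions, with $\lambda=\nu-2\eta$ and
$$\deg q_a\le Cn\ell^4\eta^{-4}h^{-2}.$$

*Proof.* We have $|\nabla\psi(x)|\le2\ell/|x|$ almost everywhere. So $\psi$ changes at speed at most $2\ell$ along trajectories, and (5) forces $\nu\le2\ell$.

*Step 1: Lipschitz pieces.* Define
$$\psi_a(x)=\min_{0\le t\le h}\Big\{\sup_{\Gamma\in\mathcal G_a(t)}\psi(\Gamma x)+(\nu-\eta)t\Big\}.$$
The expression in braces is Lipschitz in $t$, so the minimum is attained. The function $\psi_a$ is log-homogeneous. Since $\|\Gamma\|,\|\Gamma^{-1}\|\le e$, it is locally Lipschitz with $|\nabla\psi_a(x)|\le C\ell/|x|$, and $|\psi_a|\le C\ell$ on $S$. Taking $t=h$ and using (5) gives
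$$\min_a\psi_a\le\psi-\eta h. \tag{6}$$

Suppose $\psi_a(x)<\psi(x)$. Then a minimizing $t$ is positive. For $M\in\mathcal M_a$ and $0<\tau<t$ we have $\mathcal G_a(t-\tau)e^{\tau M}\subseteq\mathcal G_a(t)$. Hence $\psi_a(e^{\tau M}x)\le\psi_a(x)-(\nu-\eta)\tau$. At points of differentiability we conclude that
$$\psi_a(x)<\psi(x)\quad\Longrightarrow\quad\nabla\psi_a(x)^\top Mx\le-\nu+\eta\quad\text{for all }M\in\mathcal M_a. \tag{7}$$

*Step 2: polynomials.* Fix a Lipschitz cutoff $\chi$, equal to $1$ on $[\frac12,\frac32]$ and to $0$ outside $[\frac14,2]$. Then $f_a(y)=\chi(|y|)(\psi_a(y)-\log|y|)$ is $C\ell$-Lipschitz on $\mathbb R^n$.

Let $\xi$ be a random vector with density $c_d(1-|\xi|^2/16)_+^d$. Then $|\xi|^2/16$ has the law $\mathrm{Beta}(n/2,d+1)$, so
$$\rho^2:=\mathbb E|\xi|^2=\frac{16n}{n+2d+2}.$$
Define
$$q_a(x)=c_d\int f_a(y)\big(1-|x-y|^2/16\big)^d\,dy.$$
This is a polynomial of degree at most $2d$. For $|x|\le2$ it equals $\mathbb Ef_a(x+\xi)$. Hence on $S$ we have $|q_a-\psi_a|\le C\ell\rho$ and $\nabla q_a(s)=\mathbb E\nabla f_a(s+\xi)$.

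*Step 3: the inequality.* Suppose $q_a(s)=\min_bq_b(s)$. By (6), $\psi_a(s)\le\psi(s)-\eta h+C\ell\rho$. Put $r=\eta h/(C_1\ell)$, with $C_1$ a large absolute constant. If $\rho\le r$, then $\psi_a<\psi$ on the ball of radius $r$ about $s$.

Write $y=s+\xi$ and $\tilde p=s+(I-ss^\top)\nabla f_a(y)$, so that $\mathbb E\tilde p=p_a(s)$. Near $S$ the function $f_a$ is constant along rays. So for almost every $|\xi|\le r$,
$$\nabla\psi_a(y)=\frac y{|y|^2}+\Big(I-\frac{yy^\top}{|y|^2}\Big)\nabla f_a(y),$$
which differs from $\tilde p$ by at most $C\ell|\xi|$. For such $\xi$ and all $M\in\mathcal M_a$, (7) gives $\tilde p^\top Ms\le-\nu+\eta+C\ell|\xi|$. For $|\xi|>r$ we still have $\tilde p^\top Ms+\nu\le C\ell$. In both cases,
$$\tilde p^\top Ms\le-\nu+\eta+C\ell|\xi|/r.$$
Taking expectations yields $H_a(s,p_a(s))\le-\nu+\eta+C\ell\rho/r$.

Choose the least $d$ with $\rho\le\eta^2h/(C_2\ell^2)$, where $C_2$ is a large absolute constant. Then Lemma 3(i) holds with $\lambda=\nu-2\eta$, and $2d$ obeys the stated bound. ∎

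Rescaling time gives the same result for matrices of norm at most $L$, provided $hL\le1$.

## 6. Necessity

We prove (a)⇒(c), (b)⇒(c) and part 3 of Theorem 1. We use the stable bridges and extremal aiming of Krasovskii and Subbotin [13], with an inf-convolution as in [14]. We also minimize over a scale factor, which makes the result homogeneous.

**Step 1: a bridge.** Under either (a) or (b), there are constants $T,\kappa,t_*,R>0$, a number $\vartheta\in(0,1)$ and a set $\Omega\subseteq R\mathbb B\times[0,T]$ with two properties.

- **(B1)** $S\times\{T\}\subseteq\Omega$.
- **(B2)** Let $(y,\tau)\in\Omega$, $|y|\ge\vartheta$ and $0<t\le t_*$. For every constant core plant, some control with $|u|\le\kappa$ steers $y$ so that $(y(t),\tau-t)\in\Omega$.

Under (a), put $\vartheta=\frac12$ and $\bar V=\max_SV$. Take $w,\kappa,t_*$ for the compact set $\{V\le\bar V,\ |y|\ge\frac12\}$. Set $T=\bar V/w$ and $\Omega=\{(y,\tau):V(y)\le w\tau\le\bar V\}$. Both properties follow from the definition of $V$.

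Under (b), take any $\vartheta\in(\vartheta_0,1)$. Let $\Omega$ consist of the pairs $(y,\tau)$, $0\le\tau\le T$, for which some strategy with $|u|\le\kappa$ steers $y$ into $\vartheta_0\mathbb B$ at time $\tau$ against all core signals. Then (B1) holds.

The core is compact, so Gronwall's inequality in reverse time bounds these trajectories and their speeds. This gives $R$. It also gives $t_*>0$ such that $|y|\ge\vartheta$ forces $\tau\ge t_*$. For (B2), play the strategy against the constant plant until time $t$. Its continuation is again a strategy.

**Step 2: a log-homogeneous function.** Fix numbers
$$0<\nu<\mu<T^{-1}\log(1/\vartheta),\qquad \vartheta<\vartheta_1<e^{-\mu T}.$$
Let $L_0>0$ bound the norms of all core matrices. For $\beta\ge1$ define
$$\psi(x)=\inf\big\{-\log c+\mu\tau+\beta e^{2L_0\tau}|cx-y|^2\ :\ c>0,\ (y,\tau)\in\Omega\big\}. \tag{8}$$
This function is log-homogeneous. By (B1), $\psi\le\mu T<\log(1/\vartheta_1)$ on $S$.

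For $s\in S$, call a triple $(c,y,\tau)$ *good* if its value in (8) is at most $\log(1/\vartheta_1)$. Only good triples matter for the infimum. They satisfy $c\ge\vartheta_1$ and
$$(c-R)_+^2\le\beta|cs-y|^2\le\log(c/\vartheta_1).$$
Hence $c\le\bar c$, with $\bar c$ independent of $\beta$ and $s$. Fix $\beta$ so large that all good triples have $|y|\ge\vartheta$. On $S$ we may restrict (8) to $c\in[\vartheta_1,\bar c]$. So $\psi$ is finite and Lipschitz on $S$.

**Step 3: one-step decrease.** Let $h\le\min(1,t_*)$. The constants in $O(h^2)$ below do not depend on $s$ or $h$.

Given $s\in S$, choose a good triple whose value is at most $\psi(s)+h^2$. Put $x=cs$ and $p=x-y$. Apply Lemma 2 to $y,p,\kappa$ to get $i,v,Z^*$. Let $a$ be the action induced by mode $i$ and the gain $vx^\top/|x|^2$. Its closed-loop matrices have norm at most $L_1=L_0(1+\kappa/\vartheta_1)$.

Since $\mathcal M_a$ is convex, every trajectory of this action from $x$ satisfies
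$$x(h)=x+hZ(x,v)+O(h^2)\qquad\text{for some }Z\in\mathcal C_i^\circ.$$
Property (B2), applied to the plant $Z^*$, gives a trajectory with $(y(h),\tau-h)\in\Omega$ and
$$y(h)=y+\int_0^hZ^*_{\sigma(t)}(y,u(t))\,dt+O(h^2).$$
Write $Z(x,v)=Z(p,0)+Z(y,v)$. Lemma 2 then gives
$$|x(h)-y(h)|^2\le(1+2L_0h)|p|^2+O(h^2).$$
Use the triple $(c,y(h),\tau-h)$ in (8) at the point $x(h)/c$. Since $e^{-2L_0h}(1+2L_0h)\le1$, we obtain
$$\sup_{\Gamma\in\mathcal G_a(h)}\psi(\Gamma s)\le\psi(s)-\mu h+O(h^2).$$

Fix $h\le1/L_1$ so small that the right side is less than $\psi(s)-\nu h$ for every $s$. For a fixed action, the left side is continuous in $s$. By compactness of $S$, finitely many actions therefore satisfy (5). If $m=0$, we take the $N$ modes.

After rescaling time, Lemma 4 gives a polynomial solution of (LLM) for every $\lambda<\nu$, with one polynomial per action. Under (b), we may take $\vartheta$ close to $\vartheta_0$ and $\nu$ close to $T^{-1}\log(1/\vartheta_0)$. This completes the proof of Theorem 1. ∎

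## 7. Proof of Theorem 2

We reduce the problem to a finite energy game and solve it by the standard value iteration [15]. Using a robustness margin to make a finite abstraction complete is an idea found in [16].

Rescale time so that $L=1$. Then $|Z(x,u)|\le\max(|x|,|u|/\kappa)$ for core matrices. Set
$$\nu=\lambda+\varepsilon/2\le\tfrac32,\qquad r=\varepsilon/32,\qquad h=c_0\varepsilon^2,\qquad\delta=h^2,$$
where $c_0\le1/11$ is a small absolute constant.

Take $\delta$-nets $\mathcal N_x\subseteq S$, $\mathcal N_w\subseteq\mathbb B\subset\mathbb R^n$ and $\mathcal N_u\subseteq\mathbb B\subset\mathbb R^m$. Projecting cubic grids gives nets of sizes at most $(C/\delta)^n$, $(C/\delta)^n$ and $(C/\delta)^m$.

**The game.** A *move* at $g\in\mathcal N_x$ is a pair $(i,u)$ with $u\in\mathcal N_u$. Put $z=\Lambda_i(g,\kappa u)$. For $w\in\mathcal N_w$ put
$$x^+(w)=g+h\big(\nu g+\hat Z_iz+|F_iz|E_iw\big).$$
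By Lemma 1, $x^+(w)=g+h(\nu g+Z(g,\kappa u))$ for some $Z\in\mathcal C_i^\circ$.

A *successor* of the move is a pair $(j,g')\in\mathbb Z\times\mathcal N_x$ with $|e^{j\delta}g'-x^+(w)|\le10\delta$ for some $w\in\mathcal N_w$. Successors exist, by rounding $x^+(w)$. Each satisfies $|e^{j\delta}-1|\le4h$, so $j\le4/h$.

Put $\ell=4|\mathcal N_x|/h$. A *solution of the game* is a function $J:\mathcal N_x\to\mathbb Z\cap[0,\ell]$ with
$$J(g)\ge\min_{\text{moves}}\ \max_{\text{successors}}\big(j+J(g')\big)\qquad\text{for all }g. \tag{9}$$

**The algorithm.** Start from $J=0$. Repeatedly replace $J$ by the positive part of the right side of (9). The iterates are integer valued, nondecreasing, and bounded above by every solution. Within $|\mathcal N_x|\ell+1$ sweeps they either reach a solution or exceed $\ell$ somewhere, in which case no solution exists. This costs at most $N(C/\varepsilon)^{C(n+m)}$ operations.

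**Claim 1. If (R) holds, the game has a solution.**

Let $V(x)$ be the infimum, over strategies from $x$ with $|u(t)|\le\kappa|x(t)|$, of the supremum of $e^{\lambda t}|x(t)|$ over all times and all enlarged signals. Then $V$ is positively homogeneous and $|x|\le V(x)\le c|x|$.

Play a nearly optimal strategy against a constant enlarged plant for time $h$. Its continuation is a strategy. So for each such plant and each $\zeta>0$, some control with $|u(t)|\le\kappa|x(t)|$ gives
$$V(e^{\lambda h}x(h))\le V(x(0))+\zeta. \tag{10}$$
Define $\tilde V(x)=\inf\{V(y):|y-x|\le r|x|\}$. This function is also positively homogeneous, and it is positive and finite on $S$.

Fix $g\in\mathcal N_x$ and $y$ with $|g-y|\le r$, and put $p=g-y$. Apply Lemma 2 with input bound $\kappa|y|$ to get $i,v,Z^*$. Choose the move $(i,u)$ with $u$ within $\delta$ of $v/(\kappa|y|)$. Since $|1-|y||\le|p|$,
$$|Z(g,\kappa u)-Z(y,v)|\le|p|+\delta\qquad(Z\in\mathcal C_i^\circ). \tag{11}$$

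Let $\Delta=8py^\top/|y|^2$. Then $\|\Delta\|\le\varepsilon/2$ and $\Delta y=8p$. Apply (10) from $y$, for the plant obtained by adding $\frac\varepsilon2I+\Delta$ to every state matrix of $Z^*$. Multiply the resulting state and input by $e^{\lambda t}$, and call them $y(t)$ and $u^*(t)$. Then $V(y(h))\le V(y)+\zeta$ and $|\dot y(t)|\le3|y(t)|$.

The input $\tilde u(t)=u^*(t)|y|/|y(t)|$ satisfies $|\tilde u|\le\kappa|y|$, and
$$y(h)=y+h(\nu y+8p)+\int_0^hZ^*_{\sigma(t)}(y,\tilde u(t))\,dt+O(h^2),$$
with an absolute constant. Subtract this from $x^+(w)$ and use Lemma 2 and (11):
$$|x^+(w)-y(h)|^2\le|p|^2+2h(\nu-8+1)|p|^2+Ch^2\le(1-11h)r^2+Ch^2.$$
Choose $c_0$ so that $Ch\le r^2$ and $10h\le r$. Then $|x^+(w)-y(h)|\le(1-5h)r$. Every successor therefore satisfies
$$|e^{j\delta}g'-y(h)|\le(1-4h)r\le re^{j\delta}.$$
It follows that $e^{j\delta}\tilde V(g')\le V(y)+\zeta$.

Now let $V(y)\to\tilde V(g)$ and $\zeta\to0$ along a sequence. One of the finitely many moves occurs infinitely often. All its successors satisfy
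$$j\delta+\log\tilde V(g')\le\log\tilde V(g).$$

Fix such a move at every $g$, and draw an edge $g\to g'$ of weight $j$ for each successor. Every cycle has nonpositive weight. Let $J(g)$ be the largest weight of a walk from $g$, including the empty walk. Deleting cycles shows that $0\le J\le\ell$, and $J$ satisfies (9). This proves the claim. The overshoot $c$ does not enter the bound.

**Claim 2. A solution of the game gives (5).**

At each $g$ choose a minimizing move $(i,u)$ in (9). Let $a_g$ be the action induced by mode $i$ and the gain $\kappa ug^\top$. Its closed-loop matrices have norm at most $1$. Define
$$\psi(s)=\min_{g\in\mathcal N_x}\big\{\delta J(g)+\ell(|s-g|-\delta)_+\big\}\qquad(s\in S),$$
and extend $\psi$ log-homogeneously. On $S$ it is $\ell$-Lipschitz with $0\le\psi\le\delta\ell$. A minimizer $g$ therefore satisfies $|s-g|\le2\delta$ and $\delta J(g)\le\psi(s)$.

Let $\Gamma\in\mathcal G_{a_g}(h)$ and $x=e^{\nu h}\Gamma s$. For some $M\in\mathcal M_{a_g}$,
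$$|x-s-h(\nu I+M)s|\le e^{5h/2}-1-\tfrac52h\le4\delta.$$
Replacing $s$ by $g$ adds an error of at most $\frac52\delta$. By Lemma 1, $Mg=\hat Z_iz+|F_iz|E_i\bar w$ for some $\bar w\in\mathbb B$. This ellipsoid lies in $\mathbb B$, so $|F_iz|\,\|E_i\|\le1$. Replacing $\bar w$ by a nearest $w\in\mathcal N_w$ thus adds at most $h\delta$. In total, $|x-x^+(w)|\le7\delta$.

Choose $g'\in\mathcal N_x$ within $\delta$ of $x/|x|$, and let $j=\lceil\delta^{-1}\log|x|\rceil$. Since $|x|\le e^{1/4}$, we have $|e^{j\delta}g'-x|\le3\delta$. So $(j,g')$ is a successor, and
$$\psi(\Gamma s)+\nu h=\psi(x)\le\delta\big(j+J(g')\big)\le\delta J(g)\le\psi(s).$$
This proves the claim.

**Conclusion.** If the game has no solution, (R) fails by Claim 1. Otherwise the feedback $s\mapsto a_g$ of Claim 2, sampled with period $h$, gives decay at rate $\nu\ge\lambda$.

It uses at most $|\mathcal N_x|\le(C/\varepsilon)^{4n}$ distinct actions, and at most $N$ if $m=0$. Apply Lemma 4 with $\eta=\varepsilon/4$ and $\ell\le(C/\varepsilon)^{4n+2}$. This gives rate $\lambda$ and degree at most $(C/\varepsilon)^{16n+16}$. ∎

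## 8. Proof of Theorem 3

Here $\mathcal C_i=\{A:\|A-\hat A_i\|\le\eta\}$. Write $s=(\cos\theta,\sin\theta)$ and $\omega=2\theta$. Then $\cos\omega$ and $\sin\omega$ are quadratic forms in $s$.

**Part 1.** Put $c=16\gamma^2+\gamma$ and
$$q_1=-c\cos\omega+\gamma\sin\omega,\qquad q_2=-c\cos\omega-\gamma\sin\omega,\qquad q_3=-(c+\tfrac18)\cos\omega.$$
Primes denote $d/d\omega$, so $p_i=s+2q_i'(-\sin\theta,\cos\theta)$. We check Lemma 3(i).

If $q_1$ is minimal, then $\sin\omega\le0$ and $8\gamma|\sin\omega|\ge\cos\omega$. For either sign of $\cos\omega$,
$$b:=-q_1'=c|\sin\omega|-\gamma\cos\omega\ge\gamma(|\sin\omega|+|\cos\omega|)\ge\gamma.$$
Hence $H_1\le\gamma-2b+\eta(1+2b)\le-0.95\gamma+0.025<-\frac14$. The case of $q_2$ is symmetric.

If $q_3$ is minimal, then $8\gamma|\sin\omega|\le\cos\omega$. So $|\sin\omega|\le1/(8\gamma)$ and $\cos\omega>0.99$. Since $c+\frac18\le18\gamma^2$,
$$H_3\le-\cos\omega+36\gamma^2\sin^2\omega+\eta\big(1+36\gamma^2|\sin\omega|\big)\le-0.99+\tfrac9{16}+\tfrac{11}{80}<-\tfrac14.$$

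**Part 2.** Suppose (LM) holds for a list of matrices $P_a\succ0$, with modes $i(a)$ and weights $\pi_{ba}\ge0$. Choose $a$ with the smallest $\det P_a$. By the arithmetic–geometric mean inequality, $\operatorname{tr}(P_a^{-1}P_b)\ge n$ for all $b$. Multiply inequality $a$ for the plant $\hat A$ by $P_a^{-1}$ and take the trace. This gives $\operatorname{tr}\hat A_{i(a)}<0$. But the three traces are $2\gamma$, $2\gamma$ and $0$.

**Part 3.** We show that $V$ is very small on a set of directions of measure at least $\pi/8$, and that each piece can cover only a small part of that set.

Use the plant $\hat A$ and start from $x_0=(0,1)$. Concatenating short steps on which $V$ decreases gives a trajectory that reaches $|x|<\frac12$ and has $V\le2V(x_0)$ throughout.

Let $\alpha\in[0,\pi/2]$ be the angle between $x$ and the vertical axis. In modes 1 and 2 we have $\frac d{dt}\log|x|=\gamma$ and $\dot\alpha\le1$. In mode 3, while $\alpha\le\pi/4$, we have $\frac d{dt}\log|x|=\cos2\alpha\ge0$ and $\dot\alpha\le0$.

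So $|x|\ge e^{\gamma\alpha}$ until $\alpha$ first reaches $\pi/4$. It must reach that value, because $|x|$ eventually falls below $\frac12$. On the way, $\alpha$ takes every value in $[\pi/8,\pi/4]$. Put $\tau=2e^{-\pi\gamma/8}$. Since $V$ is even and homogeneous,
$$\operatorname{meas}\{\theta\in[0,\pi]:V(s)\le\tau V(x_0)\}\ge\pi/8. \tag{12}$$

Now take one piece $f$, of degree $d$. Factor it as $f(s)=c_f\prod_{l=1}^d\zeta_l^\top s$, with unit vectors $\zeta_l\in\mathbb C^2$. Then $|c_f|^{1/d}\ge f(x_0)^{1/d}\ge V(x_0)$.

Taking the larger of the real and imaginary parts of $\zeta_l$ gives $|\zeta_l^\top s|\ge|\cos(\theta-\theta_l)|/\sqrt2$ for some $\theta_l$. By Hölder's inequality,
$$\int_0^\pi\prod_l|\zeta_l^\top s|^{-1/(2d)}\,d\theta\le2^{1/4}\int_0^\pi|\cos\theta|^{-1/2}\,d\theta\le2^{5/4}\pi.$$
Wherever $f^{1/d}\le\tau V(x_0)$, the integrand on the left is at least $\tau^{-1/2}$. That set therefore has measure at most $2^{5/4}\pi\sqrt\tau$, whatever the degree.

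The $k$ sets cover the set in (12). Hence
$$k\ge\frac{e^{\pi\gamma/16}}{16\cdot2^{3/4}}\ge\frac{e^{\pi\gamma/16}}{27}.\qquad∎$$

## 9. Constant plants without a shared Lyapunov function

Suppose only constant plants matter and the controller may keep a counter. Then Theorem 1, combined with the supervisor of Fu and Barmish [17], again gives an exact answer.

**Corollary 4.** The following are equivalent, even if $\mathcal C$ is unbounded.

- Each compatible plant can be steered asymptotically to $0$ from every state, by a control that may depend on the plant.
- One sampled controller, which moves through a finite list of feedbacks of the form (2), stabilizes all constant compatible plants with a uniform exponential bound.

*Proof.* The second statement clearly implies the first. Assume the first, and fix a core plant $Z$. By continuity and compactness, finitely many controls suffice to steer every point of $S$ into $\frac12\mathbb B$. Scaling and concatenating them gives (b) for the single plant $Z$.

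Apply Theorem 1 to noise-free data that identify $Z$. Replace each resulting gain by the action it induces for the original data. The closed-loop matrices of $Z$ do not change, because $Z_i=Z_i\Lambda_i$. Since (LLM) is strict, (4) also holds for all core plants near $Z$.

Finitely many such neighbourhoods cover the core. Take the smallest of the corresponding rates and sampling periods. Run the feedbacks in order, moving to the next whenever (4) fails between two consecutive samples.

Under any action, a compatible plant behaves exactly like the core plant $(Z_i\Lambda_i)_i$. So some feedback in the list never fails. The number of failures is therefore uniformly bounded, and each one multiplies the constant in the exponential bound by a bounded factor. ∎

## 10. Scope

We do not characterize memoryless simultaneous stabilization of constant plants that share no control Lyapunov function. That case is also outside [1, Theorem 1]. The stability statements concern sampled solutions and their limits, rather than all Filippov solutions. The degree bound concerns the polynomials $q_a$ that define the controller, not the multipliers. The algorithm is exponential in $n+m$, and its exponents have not been optimized.
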